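\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\hW}{\mathbf{hW}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\MT}{\mathrm{MTSO}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Fold maps, framed immersions and binomial coefficients}
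\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The spectrum $\A_1$ of oriented fold maps of codimension $-q$ is built from the spectrum of submersions and one spectrum $\B_i$ of framed immersions for each fold index $i$. Sadykov split off all the $\B_i$ except those of definite and of middle index, and left open whether the middle index splits off. For every $q\ge1$ and every non-empty set of primes we determine exactly which collections of the $\B_i$ split off $\A_1$. The answer is given by divisibility conditions on binomial coefficients. In particular, the middle index always splits off away from $2$ and never at $2$, where its attaching map has infinite order. The definite index splits off if and only if $q+1$ is not one of $2,8,16,32,\dots$. We also classify the corresponding splittings of the Madsen--Weiss spectrum $\hW$.
\end{abstract}

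\maketitle

\section{Introduction}

Let $f\colon M\to N$ be a smooth map with $\dim M-\dim N=q\ge 1$. It is a \emph{fold map} if near each singular point it can be written as
\[
 (u,x_1,\dots,x_{q+1})\longmapsto (u,\,-x_1^2-\dots-x_i^2+x_{i+1}^2+\dots+x_{q+1}^2).
\]
Reversing the last coordinate of the target replaces $i$ by $q+1-i$, so the \emph{index} $i$ is taken in the range
\[
 0\le i\le m,\qquad m=\lfloor (q+1)/2\rfloor .
\]
Folds of index $0$ are called \emph{definite}. For odd $q$ we call $m$ the \emph{middle index}.

The cobordism group of oriented fold maps into a closed manifold $N$ of dimension at least $2$ is the cohomology group $\A_1^0(N)$ of a spectrum $\A_1$, see \cite{Sa,Sa2}. This spectrum is obtained from the Madsen--Tillmann spectrum $\A_0=\MT(q)$ by attaching one spectrum $\B_i$ for each index. For orientable $N$ the group $\B_i^0(N)$ is a cobordism group of framed codimension one immersions, and the projection $\A_1\to\B_i$ records the singular locus of index $i$.

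For $I\subset\{0,\dots,m\}$ let $\A(I)\subset\A_1$ be the subspectrum in which only the $\B_i$ with $i\in I$ are attached. Put $\X=\A(\{0\})\simeq\Sigma\MT(q+1)$ and, for odd $q$, put $\Y=\A(\{0,m\})$. The Splitting Theorem of Sadykov \cite[Theorem 1.1]{Sa} says that
\begin{equation}\label{eq:sadykov}
 \A_1\simeq
 \begin{cases}
 \X\vee\B_1\vee\dots\vee\B_m & \text{for even } q,\\
 \Y\vee\B_1\vee\dots\vee\B_{m-1} & \text{for odd } q.
 \end{cases}
\end{equation}
Whether $\B_m$ splits off $\Y$ is left open in \cite[\S6]{Sa}. We answer this question as part of a classification of all splittings of this kind.

\begin{definition}\label{d:adm}
Let $p$ be a prime. The set $I$ is \emph{$p$-admissible} if it satisfies the applicable one of the following conditions.
\begin{enumerate}
\item For even $q$: there is $i\in I$ such that $\binom{m}{\lfloor i/2\rfloor}$ is prime to $p$.
\item For odd $q$ and odd $p$: there is an even number $2j\in I$ such that at least one of $\binom{m-1}{j}$ and $\binom{m-1}{j-1}$ is prime to $p$.
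\item For odd $q$ and $p=2$: the set $I$ contains $m$ and, if $q\ge5$, it also contains an even number $2j$ such that $\binom mj$ is odd.
\end{enumerate}
\end{definition}

\begin{theorem}[Splitting Theorem]\label{main}
Let $q\ge1$, let $I\subset\{0,\dots,m\}$, and let $\PP$ be a non-empty set of primes. Let $\Lambda$ be the localization of $\Z$ at $\PP$. The following are equivalent.
\begin{enumerate}
\item[(a)] The set $I$ is $p$-admissible for every $p\in\PP$.
\item[(b)] After localization at $\PP$, the spectrum $\A_1$ retracts onto $\A(I)$.
\item[(c)] After localization at $\PP$, there exists an equivalence
\[
 \A_1\simeq\A(I)\vee\bigvee_{i\notin I}\B_i .
\]
\item[(d)] For every closed orientable manifold $N$ of dimension at least $2$, the singular loci define a surjection
\[
 \A_1^0(N)\otimes\Lambda\longrightarrow\bigoplus_{i\notin I}\B_i^0(N)\otimes\Lambda .
\]
\end{enumerate}
\end{theorem}

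The set $\PP$ may consist of all primes, in which case nothing is localized. The equivalence in (c) is not required to be compatible with the inclusion or the projections. Condition (d) says that the singular loci of the indices outside $I$ can be prescribed arbitrarily up to cobordism.

The splittings \eqref{eq:sadykov} are the cases $I=\{0\}$ for even $q$ and $I=\{0,m\}$ for odd $q$. The two indices that they leave untreated behave as follows.

\begin{corollary}\label{c:middle}
Let $q$ be odd. After inverting $2$ there is an equivalence
\[
 \A_1\simeq\X\vee\B_1\vee\dots\vee\B_m .
\]
There is no such equivalence at the prime $2$, and $\Y$ is not equivalent to $\X\vee\B_m$. The attaching map $\Sigma^{-1}\B_m\to\X$ has infinite order.
\end{corollary}

\begin{corollary}\label{c:definite}
There is an integral splitting $\A_1\simeq\A(\{1,\dots,m\})\vee\B_0$ if and only if $q=3$ or $q+1$ is not a power of $2$.
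\end{corollary}

The second main theorem of \cite{Sa} splits the Madsen--Weiss spectrum $\hW$ for even $q$. In Section~\ref{s:MW} we classify its splittings for all $q\ge1$.

\subsection*{Earlier work}
According to \cite{Sa}, a version of \eqref{eq:sadykov} was found independently by Ando \cite{An}. Kalm\'ar \cite{Ka1,Ka2} gave complete invariants for fold maps of even codimension and for framed fold maps. Sadykov split the cohomology of $\A_1$ with field coefficients for all $q$ \cite[\S6]{Sa}, and computed the rational cobordism groups \cite{Sa3}. The failure of the middle index to split off can be anticipated from Ikegami's computation \cite{Ik} of the cobordism groups of Morse functions, which in even dimensions leaves no room for the summand $\pi_1\B_m=\Z/2$. We do not use that computation.

Our retractions come from transfers and a fibrewise blow-up. Transfers were used to split Madsen--Tillmann spectra by Kashiwabara and Zare \cite{KZ}, and replacing a fixed point by a projective space is a classical device of Conner and Floyd \cite{CF}. For $q=1$ we also need the Kahn--Priddy theorem, which Sz\H{u}cs \cite{Sz} applied to fold maps of codimension $+1$. Our obstructions are fixed point invariants of finite $p$-groups, transported to ordinary homotopy theory by the Segal conjecture.

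\section{The spectrum of fold maps}\label{s:spectrum}

Throughout, $d=q+1$. Pointed spaces are identified with their suspension spectra, and $X^\zeta$ is the Thom spectrum of a virtual bundle $\zeta$ over $X$. A vector bundle $\nu$ over $X$, with unit sphere bundle $S(\nu)$, gives a cofiber sequence
\begin{equation}\label{eq:cof}
 S(\nu)^{\zeta}\longrightarrow X^\zeta\longrightarrow X^{\nu+\zeta}.
\end{equation}
It is natural in $X$ and with respect to inclusions of subbundles of $\nu$. The overall signs of connecting maps will play no role.

\subsection{Attaching maps}
We recall the structure of $\A_1$ from \cite[\S\S3--7]{Sa}. Let $Q_i$ be the standard quadratic form of index $i$ on $\R^d$, and put
\begin{align*}
 G_i&=\{g\in\Or(d)\mid Q_i\circ g=\det(g)\,Q_i\},\\
 H_i&=\SO(d)\cap\bigl(\Or(i)\times\Or(d-i)\bigr).
\end{align*}
If $2i<d$, then $G_i=H_i$. If $2i=d$, then $H_i$ has index two in $G_i$, and the remaining elements interchange the two eigenspaces of $Q_i$.

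The spectrum $\A_1$ is a Thom spectrum over the space of regular and fold germs. The regular germs contribute $\A_0=B\SO(q)^{-\gamma_q}$, where $\gamma_q$ is the universal bundle. The fold germs of index $i$ form a stratum $BG_i$. Its kernel bundle $K$ is given by the standard representation, its cokernel bundle is $C=\det K$, and the virtual bundle over it is $C-K$. The normal bundle of the stratum is $W=\Hom(K,C)$, which the form $Q_i$ identifies with $K$. Hence the stratum contributes the quotient
\[
 \B_i=BG_i^{\,W+C-K}\cong BG_i^{\,C}.
\]

Perturbing a fold germ by a non-zero $\phi\in W$ gives a regular germ with kernel $K_0=\ker\phi$. Over $S(W)$ we therefore have $K\cong K_0\oplus C$. Together with $\det K=C$ this orients $K_0$, and replacing $\phi$ by $-\phi$ reverses the orientation. The attaching map of $\B_i$ is
\[
 \partial_i\colon\Sigma^{-1}\B_i\longrightarrow S(W)^{C-K}\cong S(W)^{-K_0}\longrightarrow\A_0 ,
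\]
where the first arrow is the connecting map of \eqref{eq:cof} and the second classifies $K_0$.

The spectrum $\A(I)$ is the cofiber of $\bigvee_{i\in I}\partial_i$. The remaining $\partial_i$ form a map $\delta_I$ in a cofiber sequence
\begin{equation}\label{eq:delta}
 \bigvee_{i\notin I}\Sigma^{-1}\B_i\xrightarrow{\ \delta_I\ }\A(I)\longrightarrow\A_1\longrightarrow\bigvee_{i\notin I}\B_i .
\end{equation}
We use $\A(I)$ only as a spectrum. No h-principle for maps with restricted indices is asserted.

\subsection{Sphere bundles}
A bundle $P\to X$ of closed manifolds with vertical tangent bundle $T_P$ has a Pontrjagin--Thom map, or \emph{pretransfer}, $X_+\to P^{-T_P}$. Following it by the zero section $P^{-T_P}\to P_+$ gives the Becker--Gottlieb transfer $\tau$. Pretransfers are compatible with composition of bundles. The pretransfer of a sphere bundle $S(\nu)$ is the connecting map of \eqref{eq:cof} for $\zeta=-\nu$.

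For an oriented vector bundle $\xi$ of rank $d$ over $X$, let
\[
 \beta_\xi\colon X_+\longrightarrow\A_0
\]
be the pretransfer of $S(\xi)\to X$ followed by the map classifying the vertical tangent bundle. It is pulled back from the universal case $\beta\colon B\SO(d)_+\to\A_0$, and $\beta=\partial_0$. Let $\beta_i$ be the restriction of $\beta$ to $BH_i$. Since $C$ is trivial over $BH_i$, the inclusion $H_i\subset G_i$ induces a map $\iota_i\colon (BH_i)_+\to\Sigma^{-1}\B_i$. It is an equivalence if $2i<d$.

\begin{lemma}\label{l:beta}
We have $\partial_i\circ\iota_i=\beta_i\circ\alpha_i$ for a self-equivalence $\alpha_i$ of $(BH_i)_+$.
\end{lemma}
\begin{proof}
Over $BH_i$ the metric identifies $W$ with $K$. Under this identification $K_0$ is the vertical tangent bundle of $S(K)$, and the construction of $\partial_i$ becomes that of $\beta_i$. The identification given by $Q_i$ differs from the metric one by an automorphism of $K$. This automorphism induces $\alpha_i$ on $BH_i^{\,K-K}$.
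\end{proof}

Let $\widetilde\U(2)\subset\SO(4)$ be the group of complex linear and antilinear isometries of $\C^2$.

\begin{lemma}\label{l:blow}
Let $d=2m$, and let $\xi$ be a bundle over $X$ with structure group $\U(m)$ or, when $m=2$, with structure group $\widetilde\U(2)$. Let $P\to X$ be the bundle of complex lines in $\xi$, and let $\nu$ be the tautological real plane bundle over $P$. Then $\xi'=T_P\oplus\nu$ is oriented, and
\[
 \beta_\xi=\beta_{\xi'}\circ\tau .
\]
\end{lemma}
\begin{proof}
We orient $\xi'$ by the complex structures. This is also legitimate for $\widetilde\U(2)$, because an antilinear isometry reverses the orientations of both $\CP^1$ and $\nu$. As oriented manifold bundles over $X$ we have $S(\xi)=S(\nu)$. The inclusion $\nu\subset\xi'$ and the sequence \eqref{eq:cof} for $\zeta=-\xi'$ give a commutative square
\[
\begin{CD}
 P^{-T_P} @>>> \Sigma S(\nu)^{-\xi'}\\
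 @VVV @VVV\\
 P_+ @>>> \Sigma S(\xi')^{-\xi'} .
\end{CD}
\]
The left arrow is the zero section. The top arrow is the pretransfer of $S(\nu)\to P$ twisted by $-T_P$. At a point $v\in S(\nu)$, the vertical tangent space of $S(\nu)\to X$ is $v^\perp\subset\xi'$, which is also the vertical tangent space of $S(\xi')\to P$. Precompose the square with the pretransfer of $P\to X$, and map the lower right corner to $\A_0$. The upper route gives $\beta_\xi$, and the lower route gives $\beta_{\xi'}\circ\tau$.
\end{proof}

For odd $q$ we also need the map
\[
 \kappa\colon\Sigma^{-1}(BG_m)_+\longrightarrow\Sigma^{-1}\B_m\xrightarrow{\ \partial_m\ }\A_0 ,
\]
in which the first arrow is the zero section of $C$.

\section{Fixed point invariants}\label{s:fixed}

\subsection{The Segal conjecture}
Let $\Gamma$ be a finite $p$-group. For a compact Lie group $G$, let $B_\Gamma G$ be the classifying space of $\Gamma$-equivariant principal $G$-bundles. If each $BG$ is replaced by $B_\Gamma G$, the constructions of Section~\ref{s:spectrum} give genuine $\Gamma$-spectra and maps between them, and Lemma~\ref{l:beta} remains valid. We keep the same notation for them. We refer to \cite{LMS} for the equivariant stable category and the tom Dieck splitting, and to \cite{GS} for equivariant Madsen--Tillmann spectra. The geometric fixed points of a Thom spectrum under a subgroup $L$ are
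\[
 \Phi^L(X^{\zeta})=(X^L)^{\zeta^L}.
\]

The inclusion of $BG$, with trivial action, into $B_\Gamma G$ is a non-equivariant equivalence. For each of our spectra $\E$, passage to homotopy fixed points therefore gives a homomorphism
\begin{equation}\label{eq:segal}
 \pi_n^\Gamma(\E)\otimes\Z_p\longrightarrow[\Sigma^nB\Gamma_+,\E^\wedge_p].
\end{equation}
Here $\Z_p$ is the ring of $p$-adic integers and $\E^\wedge_p$ is the $p$-completion. These homomorphisms commute with all the maps constructed above. We use the following extension of Carlsson's theorem \cite{Ca}.

\begin{theorem}[May--Snaith--Zelewski \cite{MSZ}]\label{t:MSZ}
If $G$ is a compact Lie group and $\E=BG_+$, with equivariant form $(B_\Gamma G)_+$, then \eqref{eq:segal} is an isomorphism for all $n$.
\end{theorem}

\begin{lemma}\label{l:segal}
The map \eqref{eq:segal} is also an isomorphism for $\E=\A_0$ and for $\E=\B_i$.
\end{lemma}
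\begin{proof}
For $k\ge2$ the universal sphere bundle over $B_\Gamma\SO(k)$ is a model for $B_\Gamma\SO(k-1)$. Thus the cofiber sequences
\[
 \MT(k)\longrightarrow B\SO(k)_+\longrightarrow\MT(k-1)
\]
of \cite[Proposition 3.1]{GMTW} hold equivariantly. Since $\MT(1)=S^{-1}$, the claim for $\A_0$ follows by induction from Theorem~\ref{t:MSZ} and the five lemma. For $2i<d$ we have $\B_i=\Sigma(BH_i)_+$. For $2i=d$ we have $S(C)\simeq B_\Gamma H_i$, and we use the cofiber sequence $(BH_i)_+\to(BG_i)_+\to\B_i$.
\end{proof}

A \emph{$\Gamma$-family} $(F,\xi)$ is a finite $\Gamma$-set $F$ with an oriented equivariant vector bundle $\xi$ of rank $d$, the action preserving the orientation. It defines a class $[F,\xi]\in\pi_0^\Gamma(B\SO(d)_+)$, and $\beta[F,\xi]$ is the Pontrjagin--Thom class of the $\Gamma$-manifold $S(\xi)$. If $F$ is a point and $\xi$ is a representation $V$, we write $[V]$ for this class.

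We say that a family has \emph{type $i$} if $\xi$ has an invariant subbundle of rank $i$. By the tom Dieck splitting, the image of $\pi_0^\Gamma((BH_i)_+)$ in $\pi_0^\Gamma(B\SO(d)_+)$ is generated by families of type $i$.

\begin{lemma}\label{l:reduce}
Suppose that the composite of $\beta$ with $\A_0\to\A(I)^\wedge_p$ is null. Then for every representation $V\colon\Gamma\to\SO(d)$ there is a relation
\begin{equation}\label{eq:relation}
 \beta[V]=\sum_a c_a\,\beta[F_a,\xi_a]+\kappa(y)\qquad\text{in }\pi_0^\Gamma(\A_0)\otimes\Z_p .
\end{equation}
Here $c_a\in\Z_p$, each family $(F_a,\xi_a)$ has a type belonging to $I$, and $y\in\pi_1^\Gamma((BG_m)_+)\otimes\Z_p$. The last term is absent unless $q$ is odd and $p=2$.
\end{lemma}
\begin{proof}
The restriction of $\beta$ to $B\Gamma$ factors through $\bigvee_{i\in I}\partial_i$ after $p$-completion. By Lemma~\ref{l:segal} we get $\beta[V]=\sum_{i\in I}\partial_i(z_i)$ with $z_i\in\pi_1^\Gamma(\B_i)\otimes\Z_p$. In view of Lemma~\ref{l:beta}, only the case $2i=d$ needs further attention.

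The tom Dieck splitting expresses $\pi_1^\Gamma(\B_m)$ as a sum of groups $\pi_1^s(Z^{C^L})$. Here $L$ runs over the conjugacy classes of subgroups of $\Gamma$, and $Z$ runs over the components of the homotopy orbit space of $(B_\Gamma G_m)^L$ under the Weyl group of $L$. If $C^L=C$ over $Z$, then this group is generated by the sphere of one fiber. It therefore comes from the double cover $S(C)$ and lies in the image of $\iota_m$. If $C^L=0$ over $Z$, which can happen only for $p=2$, then the group lies in the image of the zero section.
\end{proof}

\subsection{Fixed circles}\label{ss:circles}
Let $q=2m-1$, and write $\mu_r$ for the group of $r$-th roots of unity. Suppose that $\Gamma=R\times L$ with $R$ cyclic, and that $L$ acts unitarily on $E=\C^{m-1}$. If $m>1$, we assume that a chosen element of $L$ acts on $E$ as a non-real scalar.

Let $Y\subset(B_\Gamma\SO(q))^L$ be the union of the components over which the fibers of $\gamma_q$ are isomorphic to $\R\oplus E$ as real representations of $L$. Over $Y$ the chosen element defines an $R$-invariant complex structure on the complement of the line bundle $\gamma_q^L$. The orientation of $\gamma_q$ then trivializes $\gamma_q^L$ equivariantly, so $\Sigma^{-1}Y_+$ is a wedge summand of the $R$-spectrum $\Phi^L\A_0$. Projecting to this summand and collapsing $Y$ to a point gives homomorphisms
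\[
 \Theta\colon\pi_n^\Gamma(\A_0)\longrightarrow\pi_{n+1}^R(S^0).
\]

In the tom Dieck splitting
\[
 \pi_1^R(S^0)=\bigoplus_{R'\subset R}\pi_1^s\bigl(B(R/R')_+\bigr),
\]
the summand of $R'$ consists of the classes of framed $1$-manifolds with a free action of $R/R'$. If $R$ is non-trivial, the summand of $R'=1$ maps to $H_1(BR;\Z/p)\cong\Z/p$. Composing with $\Theta$ we obtain
\[
 \theta\colon\pi_0^\Gamma(\A_0)\longrightarrow\Z/p .
\]

Call a point $f\in F^\Gamma$ of a family $(F,\xi)$ \emph{marked} if $\xi_f\cong\R^2\oplus E$ as a representation of $L$ and $R$ acts faithfully on the plane $\xi_f^L$.

\begin{lemma}\label{l:marked}
The element $\theta\beta[F,\xi]$ is a sum of non-zero elements of $\Z/p$, one for each marked point.
\end{lemma}
\begin{proof}
The class $\Theta\beta[F,\xi]$ is represented by the framed $R$-manifold formed by the circles $S(\xi_f^L)$, where $f\in F^L$ and $\xi_f\cong\R^2\oplus E$. The stabilizer $R_f$ preserves the orientation of such a circle, so it acts by rotations. Hence each $R$-orbit of circles has constant isotropy, and it contributes to $\pi_1^s(BR_+)$ only if $R_f$ acts faithfully. In that case its image in $H_1(BR;\Z)=R$ is a generator of $R_f$. This is non-zero modulo $p$ exactly when $R_f=R$.
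\end{proof}

Now take $R=1$ and $L=\mu_4$, acting on $E$ by scalars. Let the generator of $L$ act on $\R^d=\R^2\oplus E$ by
\[
 (x,y,z)\longmapsto(x,-y,\sqrt{-1}\,z).
\]
This map has determinant $-1$. It reverses the form $2xy+\operatorname{Re}\sum z_k^2$, which is orthogonally equivalent to $Q_m$. We thus obtain a homomorphism $\rho\colon L\to G_m$ and a class $[\rho]\in\pi_0^L((BG_m)_+)$. For $q=1$ the action factors through $\mu_2$, and the next lemma holds for this quotient as well, with the same proof.

\begin{lemma}\label{l:two}
We have $\Theta\kappa[\rho]=\pm2$ in $\pi_0(S^0)=\Z$.
\end{lemma}
\begin{proof}
Here $C^L=0$, the space $K^L$ is the $x$-axis, and $W^L$ is spanned by the functional $\phi=y$. On fixed points the zero section of $C$ is the identity, and the connecting map becomes
\[
 S^{W^L-K^L}\longrightarrow\Sigma\,\{\phi,-\phi\}_+\wedge S^{-K^L}.
\]
Its two components have opposite degrees $\pm1$, since they form the boundary of an interval. At both points $K_0=K^L\oplus E$, but the two orientations of $K_0$ are opposite. The trivializations of $K_0^L=K^L$ used by $\Theta$ are therefore opposite as well, and the two contributions add up.
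\end{proof}

\section{Retraction theorem}\label{s:retraction}

\begin{theorem}\label{t:yes}
If $I$ is $p$-admissible for every $p\in\PP$, then $\delta_I$ is null after localization at $\PP$.
\end{theorem}

In this section we say that a map into $\A_0$ \emph{dies} if its composite with the map from $\A_0$ to the $\PP$-localization of $\A(I)$ is null. For $i\in I$ the map $\partial_i$ dies. By Lemma~\ref{l:beta}, so does $\beta_\xi$ for every $\xi$ that has a subbundle of rank $i$.

\begin{lemma}\label{l:transfer}
Let $X$ be connected, and let $X_a\to X$ be finitely many bundles of closed manifolds, with compact Lie structure groups. Suppose that the Euler characteristics $\chi_a$ of the fibers generate the unit ideal of $\Lambda$. If a map $X_+\to\A_0$ dies on every $X_a$, then it dies.
\end{lemma}
\begin{proof}
Let $u_a$ be the transfer of $X_a\to X$ followed by the projection. It induces multiplication by $\chi_a$ on ordinary cohomology with any coefficients \cite[Theorem 5.5]{BG}. Choose integers $n_a$ such that $\sum n_a\chi_a$ is a unit of $\Lambda$. Then $\sum n_au_a$ is a $\PP$-local self-equivalence of $X_+$, and its composite with the given map dies.
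\end{proof}

We recall that the Grassmannian $\SO(d)/H_i$ has Euler characteristic $\binom{m}{\lfloor i/2\rfloor}$, unless $d$ is even and $i$ is odd. The complex Grassmannian of $k$-planes in $\C^n$ has Euler characteristic $\binom nk$, and $\SO(2m)/\U(m)$ has Euler characteristic $2^{m-1}$.

\begin{proof}[Proof of Theorem~\ref{t:yes}]
It suffices to show that $\beta$ dies. Indeed, Lemma~\ref{l:beta} then shows that all the maps $\partial_i\iota_i$ die, and hence that $\partial_i$ dies for $2i<d$. Suppose that $d=2m$ and $m\notin I$. Then $2\notin\PP$. The transfer of the double cover $BH_m\to BG_m$, twisted by $C$ and followed by $\iota_m$, induces multiplication by $2$ on homology. It is thus a $\PP$-local self-equivalence of $\Sigma^{-1}\B_m$, and $\partial_m$ dies too.

If $0\in I$, then $\beta=\partial_0$ dies. So assume that $0\notin I$.

\emph{The case of even $q$.} Apply Lemma~\ref{l:transfer} to the bundles $BH_i\to B\SO(d)$ with $i\in I$.

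\emph{The case of odd $q\ge5$.} Consider the universal sum $\eta\oplus\ell$ over $B(\U(m-1)\times\U(1))$. For each $2j\in I$ form the bundle of complex $j$-planes in $\eta$ and the bundle of complex $(j-1)$-planes in $\eta$. Over each of them $\eta\oplus\ell$ has a real subbundle of rank $2j$. The fibers have Euler characteristics $\binom{m-1}{j}$ and $\binom{m-1}{j-1}$. For every $p\in\PP$ one of all these numbers is prime to $p$; for $p=2$ this follows from Pascal's rule. By Lemma~\ref{l:transfer}, the map $\beta_{\eta\oplus\ell}$ dies.

By Lemma~\ref{l:blow}, the restriction of $\beta$ to $B\U(m)$ factors through $\beta_{\eta\oplus\ell}$, so it dies. The fiber of $B\U(m)\to B\SO(d)$ has Euler characteristic $2^{m-1}$. If $2\in\PP$, then $\beta$ also dies on some $BH_{2j}$ whose fiber over $B\SO(d)$ has odd Euler characteristic $\binom mj$. A second application of Lemma~\ref{l:transfer} shows that $\beta$ dies.

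\emph{The case $q=3$.} Admissibility at any prime forces $2\in I$. The bundle $\xi'$ of Lemma~\ref{l:blow} has a subbundle of rank $2$, so $\beta$ dies on $B\widetilde\U(2)$. The quotient $\SO(4)/\widetilde\U(2)$ is the $2$-sphere of positively oriented orthogonal complex structures $J$ modulo $J\mapsto-J$. This is $\RP^2$, which has Euler characteristic $1$, and Lemma~\ref{l:transfer} applies.

\emph{The case $q=1$.} Admissibility forces $\PP=\{2\}$ and $I=\{1\}$. Here $\A_0=S^{-1}$, so for $\rho\colon\mu_2\to G_1$ the class $\kappa[\rho]$ lies in the Burnside ring $\pi_0^{\mu_2}(S^0)$. Its underlying degree is $0$, because the zero section $S^0\to S^C$ is non-equivariantly null. Its degree on fixed points is $\pm2$ by Lemma~\ref{l:two}. Hence
\begin{equation}\label{eq:KP}
 \kappa[\rho]=\pm\bigl([\mu_2]-2\bigr).
\end{equation}
The corresponding map $\RP^\infty_+\to S^0$ is, up to sign, the reduced transfer $\lambda\colon\RP^\infty\to S^0$. So $\Sigma^{-1}\lambda$ factors through $\partial_1$.

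By the Kahn--Priddy theorem \cite{KP}, the map $\Omega^\infty\lambda$ has a $2$-local section over the base point component of $\Omega^\infty S^0$. Every stable map from a connected pointed space to $S^0$ therefore factors $2$-locally through $\lambda$. This applies to $\Sigma\beta\colon\Sigma\CP^\infty_+\to S^0$, and so $\beta$ dies.
\end{proof}

\section{Obstructions to retractions}\label{s:obstructions}

\begin{theorem}\label{t:no}
If $I$ is not $p$-admissible, then $\delta_I$ is essential as a map into $\A(I)^\wedge_p$.
\end{theorem}

We begin with the middle index.

\begin{proposition}\label{p:middle}
Let $q$ be odd and $m\notin I$. Then the composite of $\partial_m$ with $\A_0\to\A(I)^\wedge_2$ has infinite order.
\end{proposition}
\begin{proof}
Suppose that it is killed by an integer $k$, and take $L=\mu_4$ and $\rho$ as in Lemma~\ref{l:two}. By Lemma~\ref{l:segal}, the class $k\,\kappa[\rho]\in\pi_{-1}^L(\A_0)\otimes\Z_2$ comes from $\bigoplus_{i\in I}\pi_0^L(\B_i)\otimes\Z_2$. This group is zero, since $\B_i=\Sigma(B_LH_i)_+$ for $i\ne m$. Applying $\Theta$ gives $2k=0$ in $\Z_2$, so $k=0$.
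\end{proof}

Every other failure of admissibility implies $0\notin I$, so that $\beta$ is one of the components of $\delta_I$. Theorem~\ref{t:no} will therefore follow from the three propositions below. In each of them we assume that
\begin{equation}\label{eq:assume}
 \text{the composite of $\beta$ with $\A_0\to\A(I)^\wedge_p$ is null.}
\end{equation}
Put $r=p^2$, let $\Pi_n$ be a Sylow $p$-subgroup of the symmetric group on $n$ letters, and let $D_n=\mu_r^n\rtimes\Pi_n\subset\U(n)$.

\begin{lemma}\label{l:sub}
Consider a real representation of $D_n$ whose restriction to $\mu_r^n$ is isomorphic to the standard representation $\C^n$. Each of its subrepresentations has dimension $2k$ for some $k$ with $\binom nk$ prime to $p$.
\end{lemma}
\begin{proof}
As $r\ge3$, the $n$ coordinate planes are pairwise non-isomorphic irreducible real representations of $\mu_r^n$, and $\Pi_n$ permutes them in the standard way. A subrepresentation is thus the sum of the planes in a $\Pi_n$-invariant set, say of size $k$. The stabilizer of this set in the symmetric group contains a Sylow subgroup, so its index $\binom nk$ is prime to $p$.
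\end{proof}

\begin{proposition}\label{p:even}
If $q$ is even, then \eqref{eq:assume} implies condition {\rm(1)} of Definition~\ref{d:adm}.
\end{proposition}
\begin{proof}
Take $\Gamma=D_m$ and $V=\R\oplus\C^m$. Let $Y$ be the union of the components of $(B_\Gamma\SO(q))^\Gamma$ over which the fibers of $\gamma_q$ are isomorphic to $\C^m$ as real representations. Then $Y_+$ is a wedge summand of $\Phi^\Gamma\A_0$, and collapsing $Y$ defines a homomorphism $\pi_0^\Gamma(\A_0)\to\Z$.

Its value on $\beta[F,\xi]$ is the number of fixed points of $S(\xi)$ with tangent representation $\C^m$. This is twice the number of points $f\in F^\Gamma$ with $\xi_f\cong V$. In particular its value on $\beta[V]$ is $2$, which is non-zero in $\Z_p$. By \eqref{eq:relation}, some family of a type $i\in I$ has a fixed point with fiber $V$. Thus $V$ has a subrepresentation of dimension $i$. By Lemma~\ref{l:sub} we have $i=2k$ or $i=2k+1$ with $\binom mk$ prime to $p$.
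\end{proof}

\begin{proposition}\label{p:odd}
If $q$ and $p$ are odd, then \eqref{eq:assume} implies condition {\rm(2)} of Definition~\ref{d:adm}.
\end{proposition}
\begin{proof}
Let $R=\mu_r$ and $L=D_{m-1}$ act on the two summands of $V=\C\oplus E$, and let $\Gamma=R\times L$. By Lemma~\ref{l:marked} we have $\theta\beta[V]\ne0$. The relation \eqref{eq:relation} has no term $\kappa(y)$, so some family of a type $i\in I$ has a marked point $f$.

The plane $\xi_f^L$ is irreducible under $R$. An invariant subspace of $\xi_f$ of dimension $i$ is therefore the sum of either $0$ or this plane with a subspace isomorphic to an $L$-subrepresentation of $E$. By Lemma~\ref{l:sub} we have $i=2k$ or $i=2k+2$ with $\binom{m-1}{k}$ prime to $p$.
\end{proof}

At the prime $2$ we have to control the term $\kappa(y)$, and we also need a larger group.

\begin{proposition}\label{p:parity}
If $q\ge5$ is odd and $p=2$, then \eqref{eq:assume} implies that $I$ contains an even number $2j$ with $\binom mj$ odd.
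\end{proposition}
\begin{proof}
We have $m\ge3$. Let $\mathcal E\subset\SO(2m)$ be the group of transformations of $V=\C^m$ that conjugate an even number of coordinates. Put
\[
 \Delta=(\mu_8^m\rtimes\mathcal E)\rtimes\Pi_m,\qquad \Gamma=\mu_4^m=R\times L ,
\]
where $R$ is the first factor of $\mu_4^m$ and $L$ acts in the standard way on $E=\C^{m-1}$. Then $\Delta$ is a $2$-subgroup of $\SO(d)$ in which $\Gamma$ is normal. We write characters of $\mu_4^m$ and of $\mu_8^m$ additively in terms of the coordinate characters $x_1,\dots,x_m$. The real plane representation defined by a character $w$ is denoted by $\langle w\rangle$.

\smallskip
\emph{Step 1. The homomorphism $\theta\kappa$ vanishes on $\pi_1^\Gamma((BG_m)_+)$.}

The $R$-map $\Phi^L\kappa$ is a sum over the components $Z$ of $(B_\Gamma G_m)^L$, each of which is $R$-invariant. A component can contribute to $\Theta$ only if some $\phi\in S(W)^L$ over it has kernel $\R\oplus E$. In that case $K\cong\R\oplus E\oplus C$ as a representation of $L$. Since $K\otimes C\cong K$, we get $E\otimes C\cong E$.

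Let $c$ be the character of $L$ on $C$, so that $2c=0$. For every $k\ge2$ we have $x_k+c=\pm x_l$ for some $l$. Doubling this equation gives $l=k$, and hence $c\in\{0,2x_k\}$. Taking $k=2$ and $k=3$ shows that $c=0$.

It follows that in each fiber over $Z$ the group $L$ preserves both eigenspaces of the quadratic form. The representation $\langle x_2\rangle$ occurs exactly once in $K$, so it lies in exactly one of them. The values of the $C$-valued form on that eigenspace give an $R$-invariant orientation of $C$ over $Z$. Thus $C$ is equivariantly trivial over $Z$, and the zero section $Z_+\to Z^C$ is $R$-equivariantly null. This proves Step 1.

\smallskip
\emph{Step 2. For a $\Delta$-family $(F,\xi)$, the value of $\theta$ on the restriction of $\beta[F,\xi]$ to $\Gamma$ is the number modulo $2$ of points $f\in F^\Delta$ with $\xi_f\cong V$ as a representation of $\Gamma$.}

For $b=(b_2,\dots,b_m)\in(\Z/4)^{m-1}$, let $F_b$ be the set of points $f\in F^\Gamma$ with
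\[
 \xi_f\cong\langle x_1\rangle\oplus\bigoplus_{k\ge2}\langle x_k+b_kx_1\rangle .
\]
These sets are disjoint, and their union is the set of marked points. By Lemma~\ref{l:marked}, the value in question is $\sum_b|F_b|$ modulo $2$.

The group $\mu_8^m$ preserves each $F_b$, and $\mathcal E$ permutes the sets $F_b$ by changing signs of the $b_k$. Thus the $2$-group $\mu_8^m\rtimes\mathcal E$ acts on $\bigcup_{b\ne0}F_b$. We claim that it has no fixed point there.

Suppose that $f\in F_b$ is fixed, and let $k\ge2$. As $m\ge3$, we can choose $l\notin\{1,k\}$. Let $\epsilon\in\mathcal E$ conjugate the coordinates $k$ and $l$. The set of weights of $\mu_8^m$ on $\xi_f\otimes\C$ is invariant under $\epsilon$. Modulo $4$ these weights are the $2m$ distinct characters $\pm x_1$ and $\pm(x_t+b_tx_1)$ for $t\ge2$. Let $w=\sum_t c_tx_t$, with $c_t\in\Z/8$, be the weight that reduces to $x_k+b_kx_1$. The only weight whose coefficient of $x_k$ is $-1$ modulo $4$ is $-w$. Hence $\epsilon w=-w$. Comparing coefficients of $x_1$ gives $2c_1=0$ in $\Z/8$, so $b_k=0$ in $\Z/4$. As $k$ was arbitrary, $b=0$, and the claim follows.

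The set $\bigcup_{b\ne0}F_b$ therefore has even cardinality. The set $F_0$ is invariant under the $2$-group $\Delta$, so $|F_0|\equiv|F_0^\Delta|$ modulo $2$. This proves Step 2.

\smallskip
Now apply Lemma~\ref{l:reduce} to the group $\Delta$ and the representation $V$, restrict the relation \eqref{eq:relation} to $\Gamma$, and apply $\theta$. The left side gives $1$, and the term $\kappa(y)$ gives $0$ by Step 1. By Step 2, some family of a type $i\in I$ has a $\Delta$-fixed point whose fiber restricts to $V$ on $\Gamma$. Since $D_m\subset\Delta$, Lemma~\ref{l:sub} shows that $i=2j$ with $\binom mj$ odd.
\end{proof}

This completes the proof of Theorem~\ref{t:no}.

\section{The splitting theorem}\label{s:splitting}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{eq:delta}, condition (b) holds if and only if $\delta_I$ is $\PP$-locally null. In that case the cofiber sequence splits, which gives (c) and (d). Theorem~\ref{t:yes} shows that (a) implies (b). It remains to prove that (c) and (d) both fail if $I$ is not $p$-admissible for some $p\in\PP$.

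The spectrum $\B'=\bigvee_{i\notin I}\B_i$ is the suspension spectrum of a pointed CW complex with finite skeleta. For a finite complex $T$, the groups
\[
 [\Sigma^nT,\A(I)^\wedge_p]=[\Sigma^nT,\A(I)]\otimes\Z_p
\]
are finitely generated $\Z_p$-modules, and so are compact. Hence the $\lim^1$ term for the skeleta of $\B'$ vanishes. By Theorem~\ref{t:no} there is a finite skeleton $T\subset\B'$ such that
\[
 \delta_I|T\ne0\quad\text{in}\quad[\Sigma^{-1}T,\A(I)]\otimes\Z_p .
\]

Let $N$ be the double of a smooth regular neighborhood, in a Euclidean space of large dimension, of a finite polyhedron homotopy equivalent to $T$. This is a closed orientable manifold, and $T$ is a homotopy retract of it. Consider the class of $N_+\to T\subset\B'$. Its image under $\delta_I$ is non-zero after tensoring with $\Z_p$, because $T$ is a stable summand of $N_+$. The class therefore does not lift to $\A_1^0(N)\otimes\Lambda$, and (d) fails.

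Next choose $k$ such that $\delta_I|T$ is not divisible by $p^k$, and let $T'$ be the fiber of the stable map $p^k\colon T\to T$. Then $\delta_I$ is non-zero on the composite $T'\to T\to\B'$. So the last map in the exact sequence
\[
 [T',\A(I)]\longrightarrow[T',\A_1]\longrightarrow[T',\B']
\]
is not onto. These three groups are finite $p$-groups and are unchanged by localization at $\PP$. We conclude that
\[
 \bigl|[T',\A_1]\bigr|<\bigl|[T',\A(I)]\bigr|\cdot\bigl|[T',\B']\bigr| ,
\]
which rules out any equivalence as in (c).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:middle}]
For odd $q$ the set $\{0\}$ is admissible at all odd primes and is not admissible at $2$. This gives the statements about $\A_1$. An equivalence $\Y\simeq\X\vee\B_m$, combined with \eqref{eq:sadykov}, would give the excluded splitting of $\A_1$. The last statement follows from Proposition~\ref{p:middle}.
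\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:definite}]
Let $I=\{1,\dots,m\}$. For even $q$, condition (1) holds with $i=1$. For $q=1$, condition (2) fails. For odd $q\ge3$, condition (2) holds with $j=1$. Condition (3) holds for $q=3$. For odd $q\ge5$ it asks for an odd coefficient $\binom mj$ with $1\le j\le m/2$, and such a coefficient exists exactly when $m$ is not a power of $2$.
\end{proof}

\section{Examples}

\begin{example}
The minimal sets $I$ that are admissible at all primes are listed below for some small odd values of $q$.
\[
\begin{array}{c|c|c|c|c|c}
 q&1&3&5&7&11\\ \hline
 I&\{0,1\}&\{2\}&\{0,3\},\ \{2,3\}&\{0,4\}&\{0,6\},\ \{2,4,6\}
\end{array}
\]
In particular, for $q=3$ there is an integral splitting
\[
 \A_1\simeq\A(\{2\})\vee\B_0\vee\B_1 .
\]
This is the only odd value of $q$ for which a single index is admissible at all primes. For $q=11$ the set $\{4,6\}$ fails only at the prime $5$.
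\end{example}

For $q=1$ the two local splittings reduce the cobordism groups to classical ones. Let $\lambda_n\colon\pi_n^s(\RP^\infty)\to\pi_n^s(S^0)$ be the homomorphism induced by the Kahn--Priddy map.

\begin{proposition}
Let $q=1$ and $n\ge1$. After inverting $2$ we have $\pi_n(\A_1)\cong\pi_{n-1}(\MT(2))$. After localizing at $2$ we have
\[
 \pi_n(\A_1)\cong\ker\lambda_n\oplus\pi^s_{n-1}(\CP^\infty_+)\oplus\pi_n^s(\RP^\infty\wedge\RP^\infty).
\]
\end{proposition}
\begin{proof}
Here $G_1=\rho(\mu_2)\times\{\pm1\}$, and $C$ is the sign character of the first factor. Hence
\[
 \B_1\simeq\RP^\infty\wedge\RP^\infty_+\simeq\RP^\infty\vee(\RP^\infty\wedge\RP^\infty).
\]
This spectrum is trivial away from $2$, which gives the first statement.

The spectrum $\A_1$ is the fiber of the map $\Sigma\CP^\infty_+\vee\B_1\to S^0$ given by $\partial_0$ and $\partial_1$. By \eqref{eq:KP} this map is $\pm\lambda$ on the summand $\RP^\infty$. On the other two summands it factors $2$-locally through $\lambda$, by the Kahn--Priddy theorem. So $\A_1$ is $2$-locally the wedge of those two summands and the fiber of $\lambda$. The $n$-th homotopy group of that fiber is $\ker\lambda_n$, since $\lambda_{n+1}$ is $2$-locally onto.
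\end{proof}

\section{Splittings of the Madsen--Weiss spectrum}\label{s:MW}

The spectrum $\hW$ of \cite{MW} is the cooriented analogue of $\A_1$. We grade it as in \cite[\S9]{Sa}. It is then the Thom spectrum of $\R-V$ over the space of triples $(V,\phi,Q)$, where $V$ is an oriented $d$-plane, $\phi$ is a linear form on $V$, and $Q$ is a quadratic form that is non-degenerate if $\phi=0$. The triples with $\phi=0$ form strata $BH_i$ for $0\le i\le d$, with normal bundle $V^*$. As in Lemma~\ref{l:beta}, it follows that $\hW$ is the cofiber of $\bigvee_{i=0}^d\beta_i$.

For $J\subset\{0,\dots,d\}$ let $\hW(J)$ be the cofiber of $\bigvee_{i\in J}\beta_i$. Subspectra of this kind, for intervals $J$, appear in the work of Perlmutter \cite{Pe}.

\begin{theorem}\label{t:MW}
Let $q\ge1$, and let $\PP$ be a non-empty set of primes. There is a $\PP$-local equivalence
\[
 \hW\simeq\hW(J)\vee\bigvee_{i\notin J}\Sigma(BH_i)_+
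\]
if and only if, for each $p\in\PP$, the set $J$ satisfies Definition~\ref{d:adm} with condition {\rm(3)} replaced by the following one.
\begin{enumerate}
\item[(3$'$)] For odd $q$ and $p=2$: the set $J$ contains an even number $2j$ which, if $q\ge5$, can be chosen with $\binom mj$ odd.
\end{enumerate}
\end{theorem}
\begin{proof}
Every $\beta_i$ factors through $\beta=\beta_0=\beta_d$. So $\hW$ retracts onto $\hW(J)$ exactly when $\beta$ dies in $\hW(J)$.

For sufficiency we may assume that $0,d\notin J$. The case $q=1$ then does not arise, and in the other cases the proof of Theorem~\ref{t:yes} shows that $\beta$ dies.

For necessity, note that Lemma~\ref{l:reduce} now holds without the term $\kappa(y)$ at every prime. Propositions~\ref{p:even}, \ref{p:odd} and~\ref{p:parity} carry over with the same proofs. The proof of Proposition~\ref{p:odd} used the oddness of $p$ only to exclude that term. It therefore applies to $p=2$ as well, and shows that $J$ contains an even number. This covers the remaining cases $q=1$ and $q=3$. The counting argument of Section~\ref{s:splitting} then excludes an abstract equivalence.
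\end{proof}

For even $q$ and $J=\{d\}$ this is \cite[Theorem 1.2]{Sa}.

\end{document}
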